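# A gap theorem for ideals of finite-dimensional double Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Kolesnikov proved that a double Lie algebra of finite dimension $n\ge2$ has a nonzero proper ideal. We show that over an algebraically closed field, for $n\ge16$, it has a nonzero ideal of codimension at least $2\sqrt n$, with exactly one exception in each dimension. The bound is attained for every square $n\ge 16$, and for $n>16$ we classify the algebras that attain it. Over an arbitrary field we show that there is always an ideal of codimension two, and that no larger codimension can be guaranteed. We prove these results for double Lie algebras of every weight, in every characteristic.

## 1. Introduction

Fix a field $k$ and a scalar $\lambda\in k$. Let $V$ be a vector space, let $r\in\operatorname{End}(V\otimes V)$, and let $\sigma$ be the flip of $V\otimes V$. We write $[u,v]=r(u\otimes v)$, and $r_{ij}$ for $r$ acting on tensor factors $i,j$. The pair $(V,r)$ is a *double Lie algebra of weight $\lambda$* [GG] if

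$$r_{12}+r_{21}=\lambda(1-\sigma),\tag{1}$$

$$\mathrm{Jac}(r):=r_{13}r_{12}-r_{12}r_{23}+r_{23}r_{13}=\lambda r_{13}.\tag{2}$$

For $\lambda=0$ these are the Lie double algebras of [GK]. Below, *double Lie algebra* means a finite-dimensional one of weight $\lambda$, and $n=\dim V$.

A subspace $I$ is an *ideal* if $[V,I]+[I,V]\subseteq I\otimes V+V\otimes I$. By (1), it suffices to check $[V,I]$. Ideals are exactly the kernels of homomorphisms. Put

$$q(V)=\max\{\operatorname{codim}I:\ I\text{ is a nonzero ideal of }V\}.$$

Thus $q(V)$ is the largest dimension of a proper quotient of $V$.

### Previous results

Solving a problem of Kac, Goncharov and Kolesnikov [GK] proved that $q(V)\ge1$ when $\lambda=0$ and $n\ge2$. Goncharov and Gubarev [GG] extended this to nonzero weight. To my knowledge, these are the best general bounds known. Finite dimension is essential: Gubarev constructed infinite-dimensional simple examples [G1, G2].

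The paper [GK] also asks about the possible dimensions of minimal ideals. It gives algebras of dimension $2m^2$ whose nonzero ideals all have dimension at least $m$.

### Two families

Identify $k[t]\otimes k[t]$ with $k[t_1,t_2]$, and put

$$D=\frac{1+\lambda t_1}{t_1-t_2}\,(1-\sigma).$$

Up to a change of variable, this is a Bézout operator of Ogievetsky and Popov [OP].

Call $\eta\in k$ *admissible* if $2\eta=0$ and $\eta^2=\lambda\eta$. These are conditions (1) and (2) in dimension one. They force $\eta=0$ unless $\operatorname{char}k=2$ and $\lambda\ne0$, in which case $\eta=\lambda$ is also admissible. For admissible $\eta$ we define:

* The *Bézout algebra* $\mathcal B_n$ is the space $k[t]_{<n}$ of polynomials of degree less than $n$, with $r=D+\eta$.
* The algebra $\mathcal C_a$ is the space $k[s]_{<a}\otimes k[t]_{<a}\subset k[s,t]$, with
$$r=D^s+\sigma^s(D^t+\eta).$$
A superscript indicates the pair of variables, $(s_1,s_2)$ or $(t_1,t_2)$, on which the operator acts.

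Each symbol denotes a single algebra, except in characteristic two with $\lambda\neq0$, where either value of $\eta$ is allowed.

### New results

**Theorem A.** *Over any field, a double Lie algebra of dimension $n\ge2$ has ideals $I_2\subset I_1$ of codimensions $2$ and $1$. This is best possible: $q(\mathcal B_n)=2$ for all $n\ge3$.*

**Theorem B.** *Let $k$ be algebraically closed, and let $V$ be a double Lie algebra of dimension $n\ge 2$. Then either $V\cong\mathcal B_n$, or*
$$q(V)\ge\min\{n/2,\ 2\sqrt n\}.$$
*In particular, if $n\ge16$, then either $q(V)=2$ or $q(V)\ge2\sqrt n$.*

**Theorem C.** *Let $k$ be algebraically closed. Then $q(\mathcal C_a)=2a$ for every $a\ge4$. Conversely, if $n>16$ and $q(V)=2\sqrt n$, then $n=a^2$ for an integer $a$, and $V\cong\mathcal C_a$.*

The least dimension of a nonzero ideal is $n-q(V)$, so these theorems also give sharp bounds for the question in [GK]. For $n\ge3$, this least dimension is at most $n-2$. Over an algebraically closed field, for $n\ge16$ and $V\not\cong\mathcal B_n$, it is at most $n-2\sqrt n$. We do not determine the optimal bound for nonsquare $n$.

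The idea of the proof of Theorem B is as follows. If all nonzero ideals are large, then $V$ carries two partially defined operators $S$ and $T$. Unless $V$ is a Bézout algebra, it embeds in a vector space over $k(s,t)$ so that $S$ and $T$ become multiplication by $s$ and $t$. Counting monomials then bounds $n$.

The use of two variables was suggested by Polishchuk's associative Yang–Baxter equation with two spectral parameters [P]. A different characterization of Bézout operators, by the degree of their minimal polynomial in characteristic zero, is given in [G3]. In weight zero, our operator $T$ generalizes the inner derivation used there.

## 2. Preliminaries

Put $\kappa=\sigma_{13}\sigma_{12}=\sigma_{12}\sigma_{23}=\sigma_{23}\sigma_{13}$.

**Lemma 1.**

(a) *If $r$ satisfies (1) and (2), then so does the opposite bracket $r^{\rm op}=-r\sigma$. The two brackets have the same ideals.*

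(b) *Let $(X,p)$ and $(Y,p')$ be double Lie algebras, and let $\tau$ be the flip of $X\otimes X$. Then $X\otimes Y$ is a double Lie algebra with bracket $p+\tau p'$.*

(c) *$\mathcal B_n$ and $\mathcal C_a$ are double Lie algebras.*

*Proof.* (a) Identity (1) and the statement about ideals are immediate. Using (2) with the indices $2,3$ exchanged, and then (1), we get

$$\begin{aligned}\mathrm{Jac}(r^{\rm op})&=(r_{13}r_{32}-r_{12}r_{13}+r_{23}r_{12})\kappa=(r_{32}+r_{23}-\lambda)r_{12}\kappa\\&=-\lambda\sigma_{23}r_{12}\kappa=-\lambda r_{13}\sigma_{13}.\end{aligned}$$

(b) Identity (1) is immediate. In $\mathrm{Jac}(p+\tau p')$, the terms quadratic in $p$ give $\lambda p_{13}$. The terms quadratic in $p'$ give $\lambda\tau_{23}\tau_{13}p'_{13}$. The mixed terms are

$$(p_{13}\tau_{12}-\tau_{12}p_{23})p'_{12}+(\tau_{23}p_{13}-p_{12}\tau_{23})p'_{23}+(\tau_{13}p_{12}+p_{23}\tau_{13})p'_{13}.$$

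The first two coefficients vanish. The third equals $(p_{32}+p_{23})\tau_{13}=\lambda(1-\tau_{23})\tau_{13}$. The total is $\lambda(p_{13}+\tau_{13}p'_{13})$, as required.

(c) The operator $D$ preserves $k[t]_{<n}^{\otimes2}$. The functions $\alpha_{ij}=(1+\lambda t_i)/(t_i-t_j)$ satisfy

$$\alpha_{ij}+\alpha_{ji}=\lambda,\qquad \omega:=\alpha_{13}\alpha_{12}-\alpha_{12}\alpha_{23}+\alpha_{23}\alpha_{13}=\lambda\alpha_{13}.$$

The first identity gives (1). Moving all flips to the right gives

$$\mathrm{Jac}(D)=\omega-\lambda\alpha_{13}\sigma_{13}+(\lambda\alpha_{13}-\omega)\kappa=\lambda D_{13}.$$

Since $\mathrm{Jac}(D+\eta)=\mathrm{Jac}(D)+2\eta D_{13}+\eta^2$, we may add an admissible $\eta$. The claim for $\mathcal C_a$ follows from (b). ∎

We next recall the correspondence with Rota–Baxter operators [S, GK, GG]. For $w\in V$ and $\xi\in V^*$, let $w\xi$ denote the operator $z\mapsto\xi(z)w$. Define a linear map $R$ on $\operatorname{End}V$, and a product $*$, by

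$$R(w\xi)v=(\xi\otimes1)[w,v],\qquad x*y=R(x)y+xR(y)+\lambda xy.$$

Then

$$R(x)R(y)=R(x*y),\qquad \operatorname{tr}(x*y)=\lambda\operatorname{tr}x\operatorname{tr}y.\tag{3}$$

To check this, take $y=u\xi$ and $x=v\zeta$. Apply (2) to $u\otimes v\otimes w$ and contract with $\xi\otimes\zeta\otimes1$. The operators $r_{13}r_{12}$, $r_{12}r_{23}$, $r_{23}r_{13}$, $r_{13}$ give, respectively,

$$R\big((\lambda\operatorname{tr}x-\lambda x-R(x))y\big)w,\quad R(xR(y))w,\quad R(x)R(y)w,\quad \operatorname{tr}(x)R(y)w,$$

where the first expression uses (1). This proves the first identity in (3). For the second, apply (1) to $u\otimes v$ and contract with $\xi\otimes\zeta$.

On $W=V\oplus V$ consider the operators

$$M(x)=\begin{pmatrix}R(x)&0\\x&R(x)+\lambda x\end{pmatrix},\qquad x\in\operatorname{End}V.$$

This is a matrix form of the double construction used in [GG, §3]. By (3), $M(x)M(y)=M(x*y)$. The map $M$ is injective, and no $M(x)$ is the identity. Hence

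$$A=k\cdot1\oplus M(\operatorname{End}V)$$

is an associative algebra of dimension $n^2+1$ acting faithfully on $W$.

Let $V_+$ and $V_-$ be the space $V$ with $M(x)$ acting as $R(x)$ and as $R(x)+\lambda x$, respectively. There is an exact sequence of $A$-modules

$$0\to V_-\to W\to V_+\to0.$$

A subspace $U$ is a submodule of $V_+$ exactly when $[V,U]\subseteq V\otimes U$. It is a submodule of $V_-$ exactly when $[w,u]+\lambda u\otimes w\in V\otimes U$ for all $w\in V$ and $u\in U$. In particular, **every submodule of $V_+$ or $V_-$ is an ideal**.

## 3. Ideals of codimension two

We prove the existence statement of Theorem A. Its sharpness is proved in Section 6.

Every simple module of a finite-dimensional algebra is a composition factor of every faithful module. So $W$ has a one-dimensional composition factor on which all $M(x)$ act as zero. For $n\ge2$, one of $V_\pm$ is therefore reducible. This recovers the known bound $q(V)\ge1$.

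It now suffices to prove that $q(V)\ge2$ for $n\ge3$. Repeated passage to quotients then gives a quotient of dimension two, and from it a quotient of dimension one.

Suppose, then, that $n\ge3$ and $q(V)=1$. Each of $V_\pm$ either is simple or has a simple submodule of codimension one. In particular, each has at most one composition factor of dimension one.

### The case $\lambda\ne0$

By (3), the rule $M(x)\mapsto\lambda\operatorname{tr}x$ defines a second one-dimensional $A$-module. Hence both $V_+$ and $V_-$ have submodules $U_+$ and $U_-$ of codimension one. These are distinct, since otherwise they would be invariant under every $x\in\operatorname{End}V$.

Let $I=U_+\cap U_-$, and let $\pi:V\to V/I$ be the projection. For $u\in I$ and $w\in V$, the tensor

$$(\pi\otimes1)[w,u]=(\pi\otimes1)\big([w,u]+\lambda u\otimes w\big)$$

lies in both $(V/I)\otimes U_+$ and $(V/I)\otimes U_-$. So $I$ is a nonzero ideal of codimension two, a contradiction.

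### The case $\lambda=0$

Let $B$ be the algebra $R(\operatorname{End}V)$. Here $V_+=V_-$, and this module has a simple submodule $U$ of codimension one with $BV\subseteq U$. By (1), $[V,V]\subseteq U\otimes U$.

Let $N\subseteq U$ be the span of the vectors $R(u\xi)u'$ with $u,u'\in U$ and $\xi\in V^*$. By (1), $[U,U]\subseteq N\otimes N$, and $N$ is also spanned by the vectors $(1\otimes\xi)[u,u']$. Identity (2) gives

$$r_{12}r_{23}(V\otimes U\otimes U)\subseteq N\otimes U\otimes N+U\otimes N\otimes N.$$

Contracting the third factor shows that $N$ is an ideal.

*We claim that $N\ne U$.* The image of $k\cdot 1+B$ in $\operatorname{End}U$ is a simple algebra. The image of $B$ is an ideal in it, and is nonzero because $\dim U\ge2$. So some $e=R(x_0)\in B$ is the identity on $U$. It is a projection onto $U$, and $eb=b$ for all $b\in B$.

Write $1-e=z\zeta$ with $z\in V$ and $\zeta\in V^*$. We have $Bz\ne0$, since otherwise $kz$ would be an ideal of codimension at least two. Hence $Bz=U$. Since $b-be=(bz)\zeta$, we obtain

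$$U\zeta\subseteq B,\qquad B=Be+U\zeta.$$

Define $\theta(b)=\operatorname{tr}(x_0b)$ for $b\in B$. By (3), $\theta(R(y))=-\operatorname{tr}(ey)$, so $\theta\ne0$. For $b=R(y)$, and for $x=u\xi$ with $u\in U$, the identities (3) give

$$\theta(be)=-\operatorname{tr}\big(e(bx_0+ye)\big)=-\theta(b)+\theta(b)=0,$$

$$\theta(R(x)b)=-\operatorname{tr}\big(e(x*y)\big)=-\operatorname{tr}(x*y)=0.$$

Taking $b=u'\zeta$ in the second line shows that $\theta(N\zeta)=0$. If $N=U$, then $\theta=0$, a contradiction. This proves the claim.

Thus $\operatorname{codim}N\ge2$, so $N=0$ and $[U,U]=0$. Define $\Delta:U\to U\otimes U$ by $\Delta u=[z,u]$. Identity (2), applied to $z\otimes z\otimes u$, says that $\Delta$ is coassociative. So $U^*$ is a nonzero finite-dimensional associative algebra, possibly without unit.

Such an algebra contains a nonzero element $\xi$ that is idempotent or has square zero. Then $I=\ker\xi\subset U$ satisfies $\Delta I\subseteq I\otimes U+U\otimes I$ and $[U,I]=0$. Hence $I$ is a nonzero ideal of codimension two in $V$, a contradiction. ∎

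## 4. Algebras whose nonzero ideals are large

**In Sections 4 and 5, $k$ is algebraically closed, $n\ge2$, and $q=q(V)<n/2$.**

**Proposition 2.** *There are a subspace $U\subseteq V$ with $\dim U>n/2$ and $[V,U]\subseteq V\otimes U$, and a linear map $T:U\to V$, such that $\varphi=1+\lambda T:U\to V$ is injective and*

$$[w,Tu]=(1\otimes T)[w,u]-\varphi(u)\otimes w\qquad(w\in V,\ u\in U).\tag{4}$$

*Moreover, $T-\mu:U\to V$ is injective for every $\mu\in k$.*

*Proof.* Every nonzero submodule of $V_\pm$ has dimension at least $m=\lfloor n/2\rfloor+1$. So each of $V_\pm$ has exactly one simple submodule, and every simple submodule of $W$ has dimension at least $m$.

Suppose the socle of $W$ is a direct sum of pairwise nonisomorphic simple modules $L_i$. The quotient of the right $A$-module $(W^*)^{\oplus m}$ by its radical is $\bigoplus_i(L_i^*)^{\oplus m}$. By Wedderburn's theorem, $L_i^*$ occurs in $A/\operatorname{rad}A$ with multiplicity $\dim L_i\ge m$. So this quotient is cyclic. By Nakayama's lemma, $(W^*)^{\oplus m}$ is cyclic. This gives

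$$n^2+n\le2nm\le\dim A=n^2+1,$$

which is false.

Hence the socle contains two copies of some simple module. Since $k$ is infinite, $W$ has infinitely many simple submodules.

Consider the module homomorphisms

$$W\to V_+,\ \ (u,v)\mapsto u,\qquad\quad W\to V_-,\ \ (u,v)\mapsto u+\lambda v.$$

Each kernel is isomorphic to $V_+$ or $V_-$, and so contains only one simple submodule. Choose a simple submodule of $W$ contained in neither kernel. It is the graph of a map $T:U\to V$, where $U$ is the simple submodule of $V_+$, and $\varphi$ is injective. Invariance of the graph means that

$$TR(x)u=R(x)Tu+x\varphi(u).\tag{5}$$

Taking $x=w\xi$ for all $\xi$ gives (4).

Suppose $Tu=\mu u$ with $u\ne0$. Then (5) gives $(T-\mu)R(x)u=x\varphi(u)$ for all $x$. So $T-\mu:U\to V$ is surjective and has a nonzero kernel. This is impossible, since $\dim U\le\dim V$. ∎

Put

$$P=U+TU,\qquad c=\dim V/U,\qquad d=\dim P/U.$$

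Since $T$ has no eigenvector, $U$ contains no nonzero $T$-stable subspace. In particular, $1\le d\le c$.

Define $U_0=V$ and $U_{j+1}=\{u\in U:Tu\in U_j\}$. By induction,

$$\operatorname{codim}U_j\le jc.\tag{6}$$

**Lemma 3.** *We have $c+d\le q$.*

*Proof.* The map $T$ induces an isomorphism $U/U_2\cong P/U$. So $I=\varphi(U_2)$ has codimension $c+d\le2c<n$. It remains to show that $I$ is an ideal.

Let $\pi:V\to V/I$ be the projection. For $u\in U_2$ and $w\in V$, put $y=(\pi\otimes1)[w,u]\in(V/I)\otimes U$. By (4),

$$(1\otimes T)y=(\pi\otimes1)[w,Tu]\in(V/I)\otimes U.$$

Hence $y\in(V/I)\otimes U_2$. Therefore $(\pi\otimes1)[w,\varphi(u)]=(1\otimes\varphi)y$ lies in $(V/I)\otimes I$. ∎

**Lemma 4.** *If $c=1$, then $V\cong\mathcal B_n$.*

*Proof.* By (6), there is a nonzero $g\in U_{n-1}$. The vectors $g,Tg,\dots,T^{n-1}g$ are independent, since a dependence would give a nonzero $T$-stable subspace of $U$. So we may identify $V$ with $k[t]_{<n}$, $U$ with $k[t]_{<n-1}$, and $T$ with multiplication by $t$.

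The operator $D$ also satisfies (4), because

$$Dt_2=t_2D-(1+\lambda t_1)\sigma.\tag{7}$$

Thus $h=r-D$ satisfies $h(w\otimes tu)=t_2h(w\otimes u)$. By (1), $h=-\sigma h\sigma$, so also $h(tu\otimes w)=t_1h(u\otimes w)$.

It follows that $h$ is multiplication by the polynomial $\eta=h(1\otimes1)$. Applying $h$ to $t^{n-1}\otimes t^{n-1}$ shows that $\eta$ is constant. Finally, $[1,1]=\eta\,(1\otimes1)$, so (1) and (2) imply that $\eta$ is admissible. ∎

## 5. Proof of Theorem B

We keep the assumptions of Section 4. By Lemma 4 we may assume $c\ge2$. We must show that $n\le q^2/4$.

Apply Proposition 2 to $r^{\rm op}$. We obtain a subspace $U'$ with $[U',V]\subseteq V\otimes U'$, and a map $S:U'\to V$ with no eigenvector, such that

$$[Su',w]=(1\otimes S)[u',w]+(u'+\lambda Su')\otimes w.\tag{8}$$

Define $P',c',d'$ from $U'$ and $S$ as before. Then $1\le d'\le c'$ and $c'+d'\le q$.

Let $K=k(s,t)$, and write $V_K=V\otimes_kK$, and similarly for subspaces. Put

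$$F=V_K\big/\big((T-t)U_K+(S-s)U'_K\big).$$

The following is the key step.

**Proposition 5.** *The natural $k$-linear map $V\to F$ is injective.*

*Proof.* Let $v\in V$ map to zero. Write $v=(T-t)u+v'$, where $v'=(S-s)u'$, $u\in U_K$ and $u'\in U'_K$. Extend the bracket $K$-linearly. By (4), (8) and (1), for every $w\in V$ we have

$$[w,v]\equiv-\varphi(u)\otimes w+w\otimes(\lambda v'-u'-\lambda Su')\tag{9}$$

modulo $(S-s)U'_K\otimes V_K+V_K\otimes(T-t)U_K$.

*Step 1: there are $\alpha,\beta\in V$ such that $[w,v]=\beta\otimes w+w\otimes\alpha$ for all $w\in V$.*

The pencil $T-t$ defines a map $U\otimes\mathcal O(-1)\to V\otimes\mathcal O$ on $\mathbb P^1$. This map is injective on every fibre. At finite points this is Proposition 2, and at infinity the map is a nonzero multiple of the inclusion. So its cokernel $E$ is a vector bundle of rank $c$. Since $\mathcal O(-1)$ has no cohomology, $H^0(E)=V$. In the same way, $S-s$ defines a bundle $E'$ of rank $c'$ with $H^0(E')=V$.

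Pull both bundles back to $X=\mathbb P^1_s\times\mathbb P^1_t$. By the Künneth formula,

$$H^0(X,E')=H^0(X,E)=V,\qquad H^0(X,E'\otimes E)=V\otimes V.$$

Consider the bundle map

$$\Psi:E'\oplus E\to V^*\otimes E'\otimes E,\qquad(\beta,\alpha)\mapsto\big(w\mapsto\beta\otimes w+w\otimes\alpha\big).$$

We claim that $\Psi$ is injective on every fibre. Suppose $(\beta,\alpha)$ lies in its kernel at some point. The space $V$ surjects onto the fibres of $E$ and $E'$, which are nonzero. So if one of $\alpha,\beta$ vanishes, then both do. If neither vanishes, the image of every $w$ in the fibre of $E$ is proportional to $\alpha$. This contradicts $c\ge2$, and proves the claim.

Therefore $\operatorname{coker}\Psi$ is locally free. The map $w\mapsto[w,v]$ is a global section of $V^*\otimes E'\otimes E$. By (9), its image in $\operatorname{coker}\Psi$ vanishes at the generic point, and hence everywhere. So it is the image of a global section $(\beta,\alpha)\in V\oplus V$ of $E'\oplus E$. This proves Step 1.

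*Step 2: $v=0$.*

By Step 1 and (1), there are $\gamma,\delta\in V$ with $[v,w]=w\otimes\gamma+\delta\otimes w$ for all $w$. Choose a nonzero $z\in U$. Since $[v,z]\in V\otimes U$, we have $\gamma\in U$. Identity (4) for $[v,Tz]$ now becomes

$$Tz\otimes(\gamma+\lambda v)=z\otimes(T\gamma-v).$$

The vectors $z$ and $Tz$ are independent. Hence $v=T\gamma$ and $\varphi(\gamma)=\gamma+\lambda v=0$. So $\gamma=0$, and $v=0$. ∎

**Lemma 6.** *Let $Z$ be a finite-dimensional $k$-subspace of a finite-dimensional $K$-vector space. Then*

$$\dim_kZ\le\dim_{k(t)}\big(k(t)Z\big)\cdot\dim_{k(s)}\big(k(s)Z\big).$$

*Proof.* After clearing denominators, we may assume that $Z$ lies in a free $k[s,t]$-module with basis $(e_l)$. Fix a monomial order on this module. The nonzero elements of $Z$ have exactly $\dim_kZ$ distinct leading monomials $s^it^je_l$.

Elements whose leading monomials have pairwise distinct pairs $(i,l)$ are independent over $k[t]$. So at most $\dim_{k(t)}k(t)Z$ pairs $(i,l)$ occur. Likewise, at most $\dim_{k(s)}k(s)Z$ pairs $(j,l)$ occur. A monomial is determined by these two pairs. ∎

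We now finish the proof of Theorem B. Regard $V$ as a $k$-subspace of $F$. The $k(t)$-span of $P$ in $F$ is a quotient of $P_{k(t)}/(T-t)U_{k(t)}$, which has dimension $d$. Similarly, the $k(s)$-span of $P'$ has dimension at most $d'$. Lemma 6 gives

$$\dim(P\cap P')\le dd'.$$

The codimensions of $P$ and $P'$ in $V$ are $c-d$ and $c'-d'$. By Lemma 3,

$$\begin{aligned}n&\le dd'+(c-d)+(c'-d')\\&\le dd'+2q-2d-2d'=(d-2)(d'-2)+2q-4.\end{aligned}$$

Since $n>2q$, we get $(d-2)(d'-2)>4$. As $d,d'\ge1$, this forces $d,d'\ge3$. We also have $2d\le c+d\le q$, and likewise $2d'\le q$. Therefore

$$n\le(d-2)(d'-2)+2q-4\le\Big(\frac q2-2\Big)^2+2q-4=\frac{q^2}4.\tag{10}$$

This proves Theorem B. ∎

## 6. The ideals of $\mathcal B_n$ and $\mathcal C_a$

**Lemma 7.** *Let $V$ be $\mathbb Z$-graded. Suppose $r=r_0+r_1$, where $r_0$ is homogeneous and $r_1$ is a sum of operators of higher degree. Let $I$ be an ideal for $r$, and let $\operatorname{in}I$ be the span of the lowest homogeneous components of its elements. Then $\operatorname{in}I$ is an ideal for $r_0$, and $\dim\operatorname{in}I=\dim I$.*

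*Proof.* Passing to lowest components preserves the dimension of any subspace. Hence

$$\operatorname{in}(I\otimes V+V\otimes I)=\operatorname{in}I\otimes V+V\otimes\operatorname{in}I,$$

because the left side contains the right side and their dimensions agree. Let $f\in I$ have lowest component $f_0$, and let $g\in V$ be homogeneous. Then $r_0(g\otimes f_0)$ is either zero or the lowest component of $r(g\otimes f)$. The same holds with the factors exchanged. ∎

Grade $\mathcal B_n$ and $\mathcal C_a$ by total degree. In each case the bracket is the corresponding bracket of weight zero, which has degree $-1$, plus an operator of degree $0$. By Lemma 7, upper bounds for $q$ in weight zero therefore hold in every weight.

The first part of the next lemma follows Gubarev's proof of simplicity for the infinite-dimensional Bézout algebras [G1, G2].

**Lemma 8.** *Let $k$ be any field, $\lambda=0$ and $n\ge3$. Every nonzero ideal $I$ of $\mathcal B_n$ contains $k[t]_{<n-2}$. If in addition $[\mathcal B_n,I]\subseteq\mathcal B_n\otimes I$, then $I$ contains $k[t]_{<n-1}$.*

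*Proof.* Let $f\in I$ be nonzero of least degree $m$. Then

$$[f,1]=\frac{f(t_1)-f(t_2)}{t_1-t_2}\in k[t]_{<m}^{\otimes2}.$$

The projection to $\mathcal B_n/I$ is injective on $k[t]_{<m}$. So $[f,1]=0$, and $1\in I$.

Suppose $t^{j-1}\in I$ with $1\le j\le n-3$. The identity

$$[t^{j+2},t^{j-1}]=t^{j+1}\otimes t^{j-1}+t^j\otimes t^j+t^{j-1}\otimes t^{j+1}$$

shows that $t^j\in I$. This proves the first assertion. The second follows from $[t^{n-1},1]=\sum_{i+j=n-2}t^i\otimes t^j$. ∎

Thus $q(\mathcal B_n)\le2$ in every weight. Together with Section 3, this completes the proof of Theorem A.

Next, $D\sigma=-D$ gives, in every weight,

$$(D^s+\sigma^sD^t)^{\rm op}=D^t+\sigma^tD^s.\tag{11}$$

So when $\eta=0$, exchanging $s$ and $t$ takes ideals of $\mathcal C_a$ to ideals.

**Proposition 9.** *If $k$ is algebraically closed and $a\ge4$, then $q(\mathcal C_a)=2a$.*

*Proof.* The polynomials with $\deg_t\le a-2$ form a subspace $U$ with $[\mathcal C_a,U]\subseteq\mathcal C_a\otimes U$. This is an ideal of codimension $a>2$. So $\mathcal C_a$ is not a Bézout algebra, and Theorem B gives $q(\mathcal C_a)\ge2a$.

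For the upper bound we may assume $\lambda=0$. Let $I$ be a nonzero ideal. The ideals of dimension $\dim I$ form a nonempty closed subset of a Grassmannian. The group $\mathbb G_a^2$ of translations of $(s,t)$ acts on $\mathcal C_a$ by automorphisms.

Borel's fixed point theorem [B, Theorem 10.4] says that a connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point. We may therefore assume that $I$ is translation invariant. Since $\mathbb G_a^2$ is unipotent, $I$ contains a nonzero invariant vector. Thus $1\in I$.

The subspace $k[t]_{<a}$ is a subalgebra isomorphic to $\mathcal B_a$, and $I$ meets it in a nonzero ideal. By Lemma 8, $t^j\in I$ for $j\le a-3$.

For $0\le j<a$, let $J_j\subseteq k[s]_{<a}$ be the space of coefficients of $t^j$ in those $f\in I$ with $\deg_tf\le j$. Apply Lemma 7 with the grading $-\deg_t$. It shows that $\bigoplus_jJ_jt^j$ has the same dimension as $I$ and is an ideal for $D^s$. Explicitly,

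$$D\big(k[s]_{<a}\otimes J_j\big)\subseteq J_l\otimes k[s]_{<a}+k[s]_{<a}\otimes J_j\qquad\text{for all }j,l.\tag{12}$$

Taking $l=j$ shows that each $J_j$ is an ideal of $\mathcal B_a$. Also, $J_j\ne0$ for $j\le a-3$. There are three cases.

1. *No $J_l$ is zero.* By Lemma 8, each $J_j$ has codimension at most two. So $\operatorname{codim}I\le2a$.

2. *Exactly one $J_l$ is zero.* By (12) and the second part of Lemma 8, every other $J_j$ has codimension at most one. So $\operatorname{codim}I\le2a-1$.

3. *Two of the $J_l$ are zero.* As in case 2, $J_0=I\cap k[s]$ contains $1,s,\dots,s^{a-2}$. Exchange $s$ and $t$. The resulting ideal has the same codimension and contains $1,t,\dots,t^{a-2}$. So case 1 or case 2 applies to it. ∎

## 7. The equality case

We complete the proof of Theorem C. Let $n>16$ and $q=q(V)=2\sqrt n$. Then $2<q<n/2$, so $V$ is not a Bézout algebra and Section 5 applies.

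Equality holds throughout (10), so $d=d'=q/2$. Call this integer $a$. Then $n=a^2$, and Lemma 3 gives $c=c'=a$.

*Identifying the space.* Regard $V$ as a subspace of $F$, where $T$ and $S$ act as multiplication by $t$ and $s$. By (6), there is a nonzero $g\in U_{a-1}$. The vectors $g,tg,\dots,t^{a-1}g$ lie in $V$ and are independent over $k(s)$. The $k(s)$-span of $V$ is a quotient of $V_{k(s)}/(S-s)U'_{k(s)}$, which has dimension $c'=a$. Hence

$$V\subseteq k(s)[t]_{<a}\cdot g.\tag{13}$$

In particular, $\dim_KF=1$. Identify $F$ with $K$ so that $V$ consists of polynomials with no common factor.

By (13), any irreducible factor of $g$ that involves $t$ divides every element of $V$. So $g\in k[s]$, and every element of $V$ has $\deg_t<a$. The same argument with $S$ in place of $T$ gives $\deg_s<a$. Comparing dimensions, we get

$$V=k[s]_{<a}\otimes k[t]_{<a}.$$

Since $tU\subseteq V$ and $c=a$, the space $U$ consists of the elements with $\deg_t\le a-2$. Likewise, $U'$ consists of the elements with $\deg_s\le a-2$.

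*Identifying the bracket.* By (7) and (11), the operator $D^s+\sigma^sD^t$ satisfies (4) and (8) for the same $T$ and $S$. So $h=r-D^s-\sigma^sD^t$ satisfies

$$h(w\otimes tu)=t_2h(w\otimes u),\qquad h(su'\otimes w)=s_2h(u'\otimes w).$$

Since $h=-\sigma h\sigma$, it also satisfies

$$h(tu\otimes w)=t_1h(u\otimes w),\qquad h(w\otimes su')=s_1h(w\otimes u').$$

Therefore $h=\eta\,\sigma^s$, where $\eta$ is the polynomial $h(1\otimes1)$. Applying $h$ to $(st)^{a-1}\otimes(st)^{a-1}$ shows that $\eta$ is constant. It is admissible because $[1,1]=\eta\,(1\otimes1)$. Hence $V\cong\mathcal C_a$. ∎

**Remark.** Theorem B needs the hypothesis on the field. Take $\lambda=0$, $m\ge3$, and the complex algebra $\mathcal B_m\oplus\mathcal B_m$ with zero brackets between the summands. Let $V$ be its real form for the involution $(f,g)\mapsto(\bar g,\bar f)$.

The complexification $I$ of a nonzero ideal of $V$ contains some $(f,g)$ with $f\ne0$. For $w$ in the first summand and not proportional to $f$, the bracket $[w,(f,g)]$ is a nonzero tensor in the tensor square of that summand. So $I$ meets the first summand nontrivially, and by symmetry it meets the second. Lemma 8 gives $\operatorname{codim}I\le4$. Equality holds for $k[t]_{<m-2}\oplus k[t]_{<m-2}$, which is an ideal by Theorem A and Lemma 8. Thus $q(V)=4$, while $\dim V=2m$ is unbounded.
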